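\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The spectral edge of random Toeplitz matrices at every sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to first order, the extreme eigenvalues of an $n\times n$ symmetric Toeplitz matrix with i.i.d.\ diagonals whose law may depend on $n$ in an arbitrary way. For $2\le k\le n^{1-\beta}$, the $k$-th largest eigenvalue is asymptotic to an explicit Orlicz-type functional of the entries, built from the Bessel function $I_0$. No moment, symmetry or centering assumption is needed. The same formula gives the spectral norm, up to a term that accounts for the mean.

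For entries $\delta_j\xi_j$ with Bernoulli$(p)$ selectors $\delta_j$, this gives the limit of the norm in each of the regimes $np\gg\log n$, $np\asymp\log n$, $1\ll np\ll\log n$ and $np\asymp1$. We also find a necessary and sufficient condition on a triangular array for the Sen--Vir\'ag limit $0.8288\ldots$ to hold. In the sparse model this condition is $np/\log n\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Locating the edge of the spectrum is one of the basic tasks of random matrix theory. The model result is the theorem of Bai and Yin \cite{BY88}: if $W_n$ is a Wigner matrix whose entries have mean zero, variance one and a finite fourth moment, then almost surely
\[
\|W_n\|=(2+o(1))\sqrt n .
\]
Much less is known for structured matrices, which contain only $O(n)$ independent variables. The standard example is the symmetric Toeplitz matrix
\[
T_n=T(a)=\bigl(a_{|j-j'|}\bigr)_{0\le j,j'<n},
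\]
where $a_0,\ldots,a_{n-1}$ are independent. Our subject is the edge of its spectrum when the entries are sparse. We begin with the earlier work closest to this question.

The simplest related quantity is the supremum of the trigonometric polynomial $\sum_ja_je^{\ii j\theta}$, which controls the norm of a circulant matrix. For random signs, Salem and Zygmund \cite{SZ54} showed that it has order $\sqrt{n\log n}$, and Hal\'asz \cite{Hal73} found the constant. Mikosch, Resnick and Samorodnitsky \cite{MRS00} studied the analogous maximum for heavy-tailed coefficients.

The eigenvalues of a Toeplitz matrix have no such explicit form. Answering a question of Bai \cite{Bai99}, Bryc, Dembo and Jiang \cite{BDJ06} and Hammond and Miller \cite{HM05} proved that the empirical spectral distribution converges. The limit has unbounded support, and the problem of finding the largest eigenvalue was raised in \cite[Remark~1.3]{BDJ06}. Bose and Sen \cite{BS07} treated entries with positive mean. For centered entries, Meckes \cite{Mec07} and Adamczak \cite{Ada10} showed that the norm has order $\sqrt{n\log n}$. Sen and Vir\'ag \cite{SV13} then proved that
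\begin{equation}\label{eq:SV}
\frac{\|T_n\|}{\sqrt{2n\log n}}\longrightarrow\kappa:=\|\mathrm{Sin}\|_{2\to4}^2=0.8288\ldots
\end{equation}
if the entries have mean zero, variance one and uniformly bounded moments of some order $\gamma>2$. Here $\mathrm{Sin}$ is the integral operator with the sine kernel. Onatski \cite{Ona25} extended \eqref{eq:SV} to rectangular matrices. For heavy-tailed entries, see \cite{BHS10} for bounds on the norm and \cite{BiS23} for the limiting spectral distribution.

Sparse entries $a_j=\delta_j\xi_j$, with $\delta_j\sim\mathrm{Bernoulli}(p)$, are not covered by \eqref{eq:SV}. After normalization their $\gamma$-th moment has order $p^{1-\gamma/2}$, which is unbounded whenever $p\to0$. For sparse Wigner matrices the edge is well understood, and its behavior changes at $np\asymp\log n$ \cite{BBK20,ADK21,TY21}. For sparse Toeplitz matrices the bulk of the spectrum was studied in \cite{BB17}. To our knowledge, the first-order behavior of the edge has remained open.

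We solve this problem at all densities. In fact we give one asymptotic formula that holds for every triangular array with i.i.d.\ rows, and that describes the top $n^{1-\beta}$ eigenvalues for any fixed $\beta>0$. From it we derive the sparse phase diagram and the exact range of validity of \eqref{eq:SV}.

\medskip

Section~\ref{sec:main} contains the general formula and an outline of its proof. Section~\ref{sec:app} applies it to sparse entries and to the question of universality. The proofs are in Section~\ref{sec:proofs}, except for one estimate on random trigonometric polynomials, which is proved in the appendix.

\section{Main results}\label{sec:main}

For each $n$, let $a_0,\ldots,a_{n-1}$ be i.i.d.\ real random variables. Their law may depend on $n$. Let $\lambda_1(T_n)\ge\cdots\ge\lambda_n(T_n)$ be the eigenvalues of $T_n$, and put
\[
\bar a=\frac1n\sum_{j}a_j,\qquad \tilde a_j=a_j-\bar a .
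\]

We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. For random $V_n\ge0$, the relation $U_n=o_P(V_n)$ means that $\PP\{|U_n|>\eps V_n\}\to0$ for every $\eps>0$. The symbol $O_P(V_n)$ is defined in the same way. We use the convention $0/0=0$.

Three objects enter the main theorem. First, let
\[
h(x)=\log I_0(x),\qquad I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos u}\,du ,
\]
and for a complex vector $c$ and $\ell>0$ define
\begin{equation}\label{eq:N}
N_\ell(c)=\inf_{t>0}\frac1t\Bigl(\ell+\sum_jh(t|c_j|)\Bigr).
\end{equation}
This is the level at which the Chernoff bound for $\sum_j|c_j|\cos u_j$, with independent uniform phases $u_j$, equals $e^{-\ell}$.

Second, for $\varphi\in L^2(\mathbb R)$ let $\rho_\varphi(x)=\int\varphi(y+x)\overline{\varphi(y)}\,dy$ be its autocorrelation. Set
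\begin{equation}\label{eq:Lambda}
\Lambda_n(\ell)=2\sup\Bigl\{N_\ell\bigl((\tilde a_j\,\rho_\varphi(j/n))_{0\le j<n}\bigr):\ \varphi\in L^2[0,1],\ \|\varphi\|_2=1\Bigr\}.
\end{equation}

Third, fix any integers $r=r_n$ such that
\begin{equation}\label{eq:r}
r_n/\log\log n\to\infty,\qquad r_n/\log n\to0 .
\end{equation}
Let $R_n$ be the sum of the entries $a_j$ that remain after the $r_n$ entries of largest modulus are deleted. Ties are broken uniformly at random.

\begin{theorem}\label{thm:main}
Fix $\beta\in(0,1)$ and $\eps>0$. The following statements hold for every sequence of entry distributions.
\begin{enumerate}[(i)]
\item If $k=k_n$ satisfies $2\le k\le n^{1-\beta}$, and $\ell=\log(n/k)$, then with high probability
\[
|\lambda_k(T_n)-\Lambda_n(\ell)|\le\eps\Lambda_n(\ell).
\]
\item With high probability,
\[
|\lambda_1(T_n)-\Lambda_n(\log n)|\le\eps\Lambda_n(\log n)+2|R_n|,
\]
and the same bound holds with $\|T_n\|$ in place of $\lambda_1(T_n)$.
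\end{enumerate}
\end{theorem}

Replacing $a$ by $-a$ gives the same formula at the lower edge.

\paragraph{The case of random signs.}
Suppose that the $a_j$ are symmetric signs. The relevant values of $t$ in \eqref{eq:N} are then small. Since $h(x)\sim x^2/4$ at zero, $N_\ell(c)$ may be replaced by $\sqrt\ell\,\|c\|_2$. The operator $\mathrm{Sin}$ is the projection onto the Fourier transforms of functions supported in an interval of length one. Plancherel's theorem therefore gives
\begin{equation}\label{eq:kappa}
\kappa_0:=\sup_\varphi\|\rho_\varphi\|_{L^2[0,1]}=\frac1{\sqrt2}\sup_\varphi\|\rho_\varphi\|_{L^2(\mathbb R)}=\frac\kappa{\sqrt2},
\end{equation}
with $\varphi$ as in \eqref{eq:Lambda}. Thus $\lambda_k(T_n)$ is asymptotic to $\kappa\sqrt{2n\log(n/k)}$, which for $k=1$ is \eqref{eq:SV}. At the opposite extreme, if $c$ has $o(\ell)$ nonzero coordinates, then $N_\ell(c)$ is asymptotic to $\|c\|_1$. The function $h$ describes the passage between these two behaviors exactly.

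\medskip

For symmetric laws the trimmed sum $R_n$ is always negligible.

\begin{coro}\label{cor:sym}
If the law of $a_0$ is symmetric for every $n$, then $\|T_n\|=(1+o_P(1))\Lambda_n(\log n)$.
\end{coro}

\subsection{Discussion of Theorem~\ref{thm:main}}

Some correction is necessary in part (ii). Adding a constant to all entries leaves $\Lambda_n$ unchanged but can create one arbitrarily large eigenvalue. This perturbation has rank one, which is why part (i) needs no centering.

The functional $\Lambda_n$ is random, and in general it must be: when $np$ stays bounded, the norm has a nondegenerate limit law (Theorem~\ref{thm:sparse}(d)). Even when the limit is deterministic, it matters that \eqref{eq:Lambda} uses the realized moduli of the entries. All frequencies see the same moduli, and only the phases $j\theta$ vary with the frequency. For this reason $\E\log I_0$, and not $\E I_0$, appears in Theorem~\ref{thm:sparse}(b).

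The proof has three steps.

The first is deterministic. It writes the quadratic form of $T_n$ as an average over smooth wave packets on a slightly longer interval. The picture of an extreme eigenvalue produced by a few neighboring frequencies is due to Sen and Vir\'ag \cite{SV13}, who work with a random block decomposition. We use an exact identity instead, a frequency-space form of IMS localization \cite{CFKS87}.

The second step determines the level sets of the random trigonometric polynomial attached to one wave packet. We condition on the values of the largest entries and use their positions to randomize the phases, as is done for a bounded number of entries in \cite{BiS23}. We need this for a polylogarithmic number of entries, and at the precision of exponential moments. The lower bound then follows from the truncated second moment argument familiar from Derrida's random energy model \cite{Der81}.

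The third step returns from the longer interval to $[0,1]$. This cannot be done for each realization separately, because the norm of a finite sum of truncated shifts is discontinuous in the length of the interval. We do it in expectation, using exchangeability.

\section{Applications: Sparse Entries and the Range of Universality}\label{sec:app}

Let $a_j=\delta_j\xi_j$, where $\delta_j\sim\mathrm{Bernoulli}(p)$ with $p=p_n$, the $\xi_j$ are copies of a fixed real variable $\xi$, and all these variables are independent. For $c>0$ define
\[
F_\xi(c)=2\sup_\varphi\ \inf_{t>0}\ \frac1t\Bigl(1+c\int_0^1\E\log I_0\bigl(t\,|\xi\,\rho_\varphi(x)|\bigr)\,dx\Bigr),
\]
where $\varphi$ ranges over the unit sphere of $L^2[0,1]$. Let $S_x$ be the truncated shift on $L^2[0,1]$, given by $S_x\varphi(y)=\varphi(y+x)\mathbf 1_{\{y+x\le1\}}$.

\begin{theorem}[The edge of a sparse Toeplitz matrix]\label{thm:sparse}
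Assume $0<\E|\xi|<\infty$. Fix $\beta\in(0,1)$, let $2\le k=k_n\le n^{1-\beta}$, and put $\ell=\log(n/k)$.
\begin{enumerate}[(a)]
\item If $np/\ell\to\infty$, $\E\xi=0$ and $\E\xi^2=1$, then $\lambda_k(T_n)/\sqrt{2np\,\ell}\to\kappa$ in probability.
\item If $np/\ell\to c\in(0,\infty)$, then $\lambda_k(T_n)/\ell\to F_\xi(c)$ in probability.
\item If $np/\ell\to0$ and $np\to\infty$, then $\lambda_k(T_n)/(np)\to\E|\xi|$ in probability.
\item If $np\to c\in(0,\infty)$, then $\lambda_k(T_n)$ converges in distribution to
\[
\Bigl\|\sum_{i=1}^{\Pi}|\xi_i|\,(S_{U_i}+S_{U_i}^*)\Bigr\|_{L^2[0,1]\to L^2[0,1]},
\]
where $\Pi$ is Poisson with mean $c$, the $U_i$ are uniform on $[0,1]$, and all variables are independent.
\end{enumerate}
The same limits hold for $\lambda_1(T_n)$ and $\|T_n\|$, with $\ell=\log n$, provided that in case (b) we also assume $\E\xi=0$.
\end{theorem}

The next theorem identifies all arrays with i.i.d.\ rows that obey \eqref{eq:SV}.

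\begin{theorem}[Exact condition for the Sen--Vir\'ag limit]\label{thm:iff}
Suppose that $\E a_0=0$ and $\E a_0^2=1$ for every $n$. Then $\|T_n\|/\sqrt{2n\log n}\to\kappa$ in probability if and only if
\begin{equation}\label{eq:Lind}
\E\Bigl[a_0^2\,\mathbf 1_{\{|a_0|>\eta\sqrt{n/\log n}\}}\Bigr]\longrightarrow0\qquad\text{for every }\eta>0 .
\end{equation}
If \eqref{eq:Lind} holds, then $\lambda_k(T_n)/\sqrt{2n\log(n/k)}\to\kappa$ in probability whenever $1\le k\le n^{1-\beta}$ for a fixed $\beta>0$.
\end{theorem}

\paragraph{Remarks on the applications.}
For $a_j=\delta_j\xi_j/\sqrt p$ with $\xi$ centered and of variance one, \eqref{eq:Lind} says exactly that $np/\log n\to\infty$. The threshold is thus on the same scale as for Wigner matrices, but sparsity acts in the opposite direction. For Wigner matrices it creates outliers beyond the dense edge \cite{ADK21,TY21}. Here $h(x)\le x^2/4$ gives $F_\xi(c)\le\kappa\sqrt{2c}$, and by Theorem~\ref{thm:iff} the inequality is strict for every finite $c$.

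Taking $\xi=1$ gives the random graph on $\{0,\ldots,n-1\}$ in which each distance is declared an edge length independently with probability $p$. When $np\sim c\log n$, Theorem~\ref{thm:sparse}(b) shows that its second eigenvalue is asymptotic to $F_1(c)\log n$.

All of our results are of first order. We do not address the fluctuations of $\lambda_k(T_n)-\Lambda_n(\ell)$. The proofs also use that the entries in each row of the array are identically distributed, which \cite{SV13} does not require.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, $L=\log n$ and $\beta L\le\ell\le L$. We write $\mes$ for the normalized Lebesgue measure on $\mathbb R/2\pi\mathbb Z$, and $c_1^*\ge c_2^*\ge\cdots$ for the moduli of the coordinates of $c$ in decreasing order.

The function $h$ is even and convex. For $x\ge0$ it satisfies
\begin{equation}\label{eq:h}
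\min(x,x^2)\lesssim h(x)\le\min(x,x^2/4),\qquad h(x)=\frac{x^2}4+O(x^4),\qquad\lim_{x\to\infty}\frac{h(x)}x=1 .
\end{equation}
We also use the product formula $I_0(x)=\prod_{s}(1+x^2/s^2)$, where $s$ runs over the positive zeros of the Bessel function $J_0$. It shows that $h(x)/x^2$ and $h'(x)/x$ are strictly decreasing on $(0,\infty)$.

It is convenient to allow a Gaussian term in \eqref{eq:N}. We put
\begin{equation}\label{eq:psi}
N_\ell(c;\sigma)=\inf_{t>0}\frac{\ell+\psi(t)}t,\qquad\psi(t)=\sum_jh(t|c_j|)+\frac{t^2\sigma^2}4 .
\end{equation}
Part (b) of the next lemma is the usual comparison with the $\ell_1+\sqrt L\,\ell_2$ interpolation norm; compare \cite{MS90}.

\begin{lemma}\label{lem:N}
\begin{enumerate}[(a)]
\item $N_\ell(c;\sigma)$ is a norm in $(c,\sigma)$, nondecreasing in $|\sigma|$ and in each $|c_j|$. Moreover,
\[
N_\ell(c;\sigma)\le\|c\|_1+\sqrt\ell\,|\sigma|,\qquad N_\ell(c)\le\sqrt\ell\,\|c\|_2,\qquad \frac\ell LN_L\le N_\ell\le N_L .
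\]
Restricting the infimum in \eqref{eq:psi} to $t\le t_0$ increases it by at most $\ell/t_0$.
\item For every integer $q\ge1$,
\[
\sum_{i\le q}c_i^*\lesssim N_L(c)\max\bigl(1,\sqrt{q/L}\bigr).
\]
If $q\le L$, then also $\sum_{i>q}(c_i^*)^2\lesssim N_L(c)^2/q$.
\item If $q=o(L)$, then $\sum_{i\le q}c_i^*\le(1+o(1))N_\ell(c)$, uniformly in $c$.
\item If $c$ is an exchangeable random vector of length $n$ and $J$ is a fixed set of indices, then $\E[N_L(c\mathbf 1_J)/N_L(c)]\lesssim\sqrt{|J|/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quotient in \eqref{eq:psi} is jointly convex and positively homogeneous in $(1/t,c,\sigma)$. This gives the triangle inequality. The displayed bounds follow from \eqref{eq:h} and the definition. The last claim holds because $\psi(t)/t$ is nondecreasing.

(b) Let $K=N_L(c)>0$ and $t=L/K$. Every minimizing sequence in \eqref{eq:N} has lower limit at least $t$, so $\psi(t)/t\le K$. Write $c=c'+c''$, where $c'$ consists of the coordinates of modulus greater than $1/t$. By \eqref{eq:h}, $\|c'\|_1+t\|c''\|_2^2\lesssim K$. Hence
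\begin{equation}\label{eq:split}
\|c'\|_1+\sqrt L\,\|c''\|_2\lesssim K .
\end{equation}
The first bound follows by Cauchy--Schwarz. For $q\le L$ it gives $c_q^*\lesssim K/q$, and therefore
\[
\sum_{i>q}(c_i^*)^2\le c_q^*\|c'\|_1+\|c''\|_2^2\lesssim K^2/q .
\]

(c) For each $\eta>0$ there is $C(\eta)$ with $h(x)\ge(1-\eta)x-C(\eta)$. Apply this to the $q$ largest coordinates, and note that $C(\eta)q\le\ell$ for large $n$.

(d) By (a), $N_L(c\mathbf 1_J)\le\|c'\mathbf 1_J\|_1+\sqrt L\,\|c''\mathbf 1_J\|_2$. Average over all permutations of the coordinates, and use Jensen's inequality and \eqref{eq:split}.
\end{proof}

We now fix the notation
\[
K=N_L(a),\qquad\tilde K=N_L(\tilde a),\qquad b_j=a_j-R_n/n .
\]
Lemma~\ref{lem:N}(b) gives $\|a\|_1\lesssim K\sqrt{n/L}$ and $|n\bar a-R_n|\lesssim K$. Together with Lemma~\ref{lem:N}(a) and exchangeability, this implies
\begin{equation}\label{eq:basic}
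\tilde K\lesssim K,\qquad N_L(b-\tilde a)\lesssim K\sqrt{L/n},\qquad\|b\|_1\lesssim K\sqrt n,\qquad b_0=o_P(K).
\end{equation}
For a function $\rho$ on $[0,1]$, define
\[
P_\rho(\theta)=\sum_{j=0}^{n-1}b_j\,\rho(j/n)\,e^{\ii j\theta},\qquad G_\ell(\rho)=N_\ell\bigl((\tilde a_j\rho(j/n))_j\bigr).
\]
The probabilistic input is the following statement, proved in Appendix~\ref{app}.

\begin{prop}\label{prop:levels}
Fix $\eta>0$ and a Lipschitz function $\rho:[0,1]\to\mathbb C$ with $|\rho|\le1$. With high probability,
\begin{align}
&\|P_\rho\|_\infty\le G_L(\rho)+\eta K,\label{eq:P1}\\
&\mes\{|P_\rho|>G_\ell(\rho)+\eta K\}\le e^{-\ell}/L,\label{eq:P2}\\
&\mes\{\re P_\rho\ge G_\ell(\rho)-\eta K\}\ge L^2e^{-\ell}.\label{eq:P3}
\end{align}
\end{prop}

Let $\hat\varphi(\omega)=\int\varphi(x)e^{-\ii\omega x}dx$. Then
\begin{equation}\label{eq:rhoF}
\rho_\varphi(x)=\int|\hat\varphi(\omega)|^2e^{\ii\omega x}\frac{d\omega}{2\pi},\qquad P_{\rho_\varphi}(\theta)=\int P_1(\theta+\omega/n)\,|\hat\varphi(\omega)|^2\frac{d\omega}{2\pi}.
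\end{equation}
Consequently, for unit vectors $\varphi,\phi\in L^2(\mathbb R)$,
\begin{equation}\label{eq:wiener}
\begin{gathered}
\|P_{\rho_\varphi}\|_\infty\le\|P_1\|_\infty,\qquad\|P_{\rho_\varphi}-P_{\rho_\phi}\|_\infty\le2\|\varphi-\phi\|_2\|P_1\|_\infty,\\
\|\rho_\varphi-\rho_\phi\|_\infty\le2\|\varphi-\phi\|_2 .
\end{gathered}
\end{equation}

Fix $\eps\in(0,1/2)$ and a smooth function $\chi$ supported in $[0,\eps]$ with $\|\chi\|_2=1$. Put $A=\|\chi'\|_2/\sqrt\eps$ and
\[
\mathcal F=\bigl\{\varphi\in H^1(\mathbb R):\ \operatorname{supp}\varphi\subseteq[0,1+\eps],\ \|\varphi\|_2=1,\ \|\varphi'\|_2\le A\bigr\}.
\]
This set is compact in $L^2$. For $\varphi\in\mathcal F$, the function $\rho_\varphi$ is $A$-Lipschitz.

\begin{lemma}[Wave packet decomposition]\label{lem:packets}
Let $\varphi$ be a unit vector in $L^2[0,1]$. For $\zeta\in\mathbb R$ put $f_\zeta=(e^{-\ii\zeta\,\cdot}\varphi)*\chi$, and let $\varphi_\zeta=f_\zeta/\|f_\zeta\|_2$ whenever $f_\zeta\ne0$. Then $\nu_\varphi(d\zeta)=\|f_\zeta\|_2^2\,d\zeta/2\pi$ is a probability measure, $\nu_\varphi\{\zeta:\varphi_\zeta\notin\mathcal F\}\le\eps$, and
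\begin{equation}\label{eq:packets}
\rho_\varphi(x)=\int\rho_{\varphi_\zeta}(x)\,e^{\ii\zeta x}\,\nu_\varphi(d\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat f_\zeta(\omega)=\hat\varphi(\omega+\zeta)\hat\chi(\omega)$. Formula \eqref{eq:packets} follows from \eqref{eq:rhoF} and Fubini's theorem, and at $x=0$ it says that $\nu_\varphi$ has mass one. In the same way,
\[
\int\|\varphi_\zeta'\|_2^2\,\nu_\varphi(d\zeta)=\|\chi'\|_2^2=\eps A^2 .
\]
Each $\varphi_\zeta$ is supported in $[0,1+\eps]$, so Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}[Return to the unit interval]\label{lem:return}
There is a finite set $\mathcal S\subset C_c^\infty(0,1)$ of unit vectors, independent of $n$, such that
\[
\Lambda^+=2\sup_{\varphi\in\mathcal F}G_\ell(\rho_\varphi)+2\eps\tilde K,\qquad\Lambda^-=2\max_{\varphi\in\mathcal S}G_\ell(\rho_\varphi)
\]
satisfy
\begin{equation}\label{eq:sandwich}
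\Lambda^-\le\Lambda_n(\ell)\le\Lambda^+,\qquad\limsup_{n\to\infty}\E\frac{\Lambda^+-\Lambda^-}{\tilde K}\lesssim\sqrt\eps .
\end{equation}
Moreover, $\tilde K=O_P(\Lambda_n(\ell))$.
\end{lemma}

\begin{proof}
The inequality $\Lambda^-\le\Lambda_n(\ell)$ holds for any $\mathcal S$. The inequality $\Lambda_n(\ell)\le\Lambda^+$ follows from \eqref{eq:packets}, because $N_\ell$ is a norm that depends only on the moduli of the coordinates.

For $\varphi\in\mathcal F$, the function $\varphi^\circ(x)=\sqrt{1+\eps}\,\varphi((1+\eps)x)$ is a unit vector in $L^2[0,1]$, and $\rho_{\varphi^\circ}(x)=\rho_\varphi((1+\eps)x)$. By compactness we can choose $\mathcal S$ so that every $\varphi^\circ$ is within distance $\eps$ of some $\phi\in\mathcal S$.

Choose one index in each fiber of the map $j\mapsto\lfloor j/(1+\eps)\rfloor$, and let $J$ be the set of indices not chosen. Then $|J|\le2\eps n$ for large $n$. Extend the restriction of this map to the chosen indices to a permutation $\pi$ of $\{0,\ldots,n-1\}$. For $j\notin J$ and $\varphi,\phi$ as above,
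\[
|\rho_\varphi(j/n)-\rho_\phi(\pi(j)/n)|\le2\eps+2A/n .
\]
Regarding $\Lambda^\pm$ as functions of the vector $\tilde a$, we obtain
\[
\Lambda^+(\tilde a)\le\Lambda^-(\tilde a\circ\pi^{-1})+2N_L(\tilde a\mathbf 1_J)+(6\eps+4A/n)\tilde K .
\]
The vector $\tilde a\circ\pi^{-1}$ has the same law as $\tilde a$ and the same value of $\tilde K$. Divide by $\tilde K$, take expectations, and apply Lemma~\ref{lem:N}(d). This proves \eqref{eq:sandwich}.

For the last claim take $\varphi=\mathbf 1_{[0,1]}$, so that $\rho_\varphi(x)=1-x$ on $[0,1]$. With $J'=\{j>(1-\eta)n\}$ we get
\[
\Lambda_n(\ell)\ge2\eta\bigl(\beta\tilde K-N_L(\tilde a\mathbf 1_{J'})\bigr).
\]
By Lemma~\ref{lem:N}(d), $\PP\{\Lambda_n(\ell)<\eta\beta\tilde K\}\lesssim\sqrt\eta/\beta$ for every $\eta\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le k\le n^{1-\beta}$ and $\ell=\log(n/k)$. We first show that, for each fixed $\eps$, with high probability
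\begin{equation}\label{eq:goal}
\Lambda^--C\eps K\le\lambda_{k+1}(T(b))\le\lambda_{\lceil k/2\rceil}(T(b))\le\Lambda^++C\eps K .
\end{equation}
Let $\mathcal S^+$ be a finite $\eps$-net of $\mathcal F$. Apply Proposition~\ref{prop:levels} with $\eta=\eps$ to $\rho=1$ and to $\rho_\varphi$ for every $\varphi\in\mathcal S\cup\mathcal S^+$. We work on the event that all its conclusions hold and that $|b_0|\le\eps K$. In particular, $\|P_1\|_\infty\lesssim K$.

\smallskip
\emph{Upper bound.} Let $E$ be the union of the sets in \eqref{eq:P2} over $\varphi\in\mathcal S^+$. Then $\mes E\le|\mathcal S^+|k/(nL)$. By \eqref{eq:wiener},
\[
2|P_{\rho_\varphi}(\theta)|\le\Lambda^++C\eps K\qquad\text{for all }\varphi\in\mathcal F,\ \theta\notin E .
\]
For $v\in\mathbb C^n$, let $\varphi$ be the step function equal to $\sqrt n\,v_j$ on $[j/n,(j+1)/n)$. Then $\rho_\varphi(j/n)=\sum_{j'}v_{j'+j}\overline{v_{j'}}$. If $\|v\|_2=1$, Lemma~\ref{lem:packets} and \eqref{eq:wiener} give
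\begin{equation}\label{eq:form}
\langle T(b)v,v\rangle=2\re\int P_{\rho_{\varphi_\zeta}}(\zeta/n)\,\nu_\varphi(d\zeta)-b_0\le\Lambda^++C\eps K+CK\,Q(v),
\end{equation}
where
\[
Q(v)=\iint\mathbf 1_E(\zeta/n)\,|\hat\varphi(\omega+\zeta)|^2|\hat\chi(\omega)|^2\,\frac{d\omega\,d\zeta}{4\pi^2}.
\]
This is a positive semidefinite quadratic form in $v$. If $v$ is a coordinate vector, then $\sum_{q\in\mathbb Z}|\hat\varphi(\omega+2\pi nq)|^2=1/n$, and so $Q(v)=\mes E$. Hence $Q$ has trace $n\mes E$. The number of its eigenvalues exceeding $\eps$ is therefore at most $|\mathcal S^+|k/(\eps L)$, which is less than $k/2$ for large $n$. The upper bound in \eqref{eq:goal} now follows from \eqref{eq:form} and the min-max principle.

\smallskip
\emph{Lower bound.} Let $\varphi\in\mathcal S$ attain the maximum in $\Lambda^-$. The set in \eqref{eq:P3} for $\rho_\varphi$ has measure at least $L^2k/n$. It therefore contains points $\theta_0,\ldots,\theta_k$ whose mutual distances are at least $L/n$. Define vectors $v^{(0)},\ldots,v^{(k)}$ by
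\[
v^{(i)}_j=n^{-1/2}\varphi(j/n)\,e^{\ii j\theta_i}.
\]
In this step, implied constants may depend on $\mathcal S$. Comparing Riemann sums with integrals and using \eqref{eq:basic}, we get $\|v^{(i)}\|_2^2=1+O(1/n)$ and, for large $n$,
\[
\langle T(b)v^{(i)},v^{(i)}\rangle=2\re P_{\rho_\varphi}(\theta_i)-b_0+O(\|b\|_1/n)\ge\Lambda^--4\eps K .
\]

Let $V(\omega)=n^{-1/2}\sum_j\varphi(j/n)e^{-\ii j\omega}$. Two summations by parts give $|V(\omega)|=O(\sqrt n\,(1+n|\omega|)^{-2})$ for $|\omega|\le\pi$. Hence
\[
\int_0^{2\pi}|V(\omega-\theta_i)\,V(\omega-\theta_{i'})|\,d\omega=O\bigl((1+n\dist(\theta_i,\theta_{i'}))^{-2}\bigr),
\]
and the sum of these integrals over $i'\ne i$ is $O(L^{-2})$. The symbol of $T(b)$ is $2\re P_1-b_0$, which is $O(K)$. By the Schur test, the off-diagonal parts of the matrices
\[
\bigl(\langle v^{(i)},v^{(i')}\rangle\bigr)_{i,i'}\qquad\text{and}\qquad\bigl(\langle T(b)v^{(i)},v^{(i')}\rangle\bigr)_{i,i'}
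\]
have norms $O(L^{-2})$ and $O(KL^{-2})$, respectively. Thus the $v^{(i)}$ span a space of dimension $k+1$ on which the Rayleigh quotient is at least $\Lambda^--5\eps K$. This completes the proof of \eqref{eq:goal}.

\smallskip
\emph{Conclusion.} Since $\eps$ is arbitrary, \eqref{eq:sandwich} and \eqref{eq:goal} imply that
\begin{equation}\label{eq:both}
\lambda_{k+1}(T(b))=\Lambda_n(\ell)+o_P(K),\qquad\lambda_{\lceil k/2\rceil}(T(b))=\Lambda_n(\ell)+o_P(K).
\end{equation}

For (i), we apply \eqref{eq:both} to the entries shifted by a median of their law. The shift does not change $\tilde a$, $\tilde K$ or $\Lambda_n$. After the shift, with high probability at least $n/3$ entries are nonnegative and at least $n/3$ are nonpositive. Then $|\tilde a_j|\ge|\bar a|$ for at least $n/3$ indices, and Lemma~\ref{lem:N}(b) gives $\sqrt{nL}\,|\bar a|\lesssim\tilde K$. Therefore
\[
K\le\tilde K+\sqrt{nL}\,|\bar a|\lesssim\tilde K=O_P(\Lambda_n(\ell)).
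\]
The original matrix $T_n$ differs from $T(b)$ by a multiple of the all-ones matrix, which has rank one. For $k\ge2$, interlacing gives
\[
\lambda_{k+1}(T(b))\le\lambda_k(T_n)\le\lambda_{k-1}(T(b))\le\lambda_{\lceil k/2\rceil}(T(b)).
\]
This proves (i).

For (ii), we use \eqref{eq:both} with $k=1$ and without a shift. We have $\|T_n-T(b)\|=|R_n|$. Since $K\le\tilde K+\sqrt{nL}\,|\bar a|$ and $n|\bar a|\le|R_n|+CK$, we also have
\begin{equation}\label{eq:KR}
K\le2\tilde K+|R_n|
\end{equation}
for large $n$. Together with $\tilde K=O_P(\Lambda_n(L))$, this proves the bound for $\lambda_1(T_n)$. Applying it to $-a$ as well gives the bound for $\|T_n\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Given the moduli of the entries and the tie-breaking, the signs are independent and symmetric. By Lemma~\ref{lem:N}(b), the conditional second moment of $R_n$ is at most $CK^2/r_n$. Thus $R_n=o_P(K)$. Now \eqref{eq:KR} and Lemma~\ref{lem:return} give $R_n=o_P(\Lambda_n(L))$.
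\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sparse} and~\ref{thm:iff}}

Two observations are used in both proofs.

First, suppose that $\tilde K=O_P(q_n)$ for a deterministic sequence $q_n$. By \eqref{eq:sandwich}, $\Lambda_n(\ell)/q_n$ is approximated in probability, to any given accuracy, by a maximum over finitely many fixed smooth $\varphi$. Hence, if $G_\ell(\rho_\varphi)/q_n\to g(\varphi)$ in probability for every unit $\varphi\in C_c^\infty(0,1)$, then
\begin{equation}\label{eq:principle}
\Lambda_n(\ell)/q_n\longrightarrow2\sup_\varphi g(\varphi)\quad\text{in probability}.
\end{equation}
The same holds for one-sided bounds. The limits $g$ below are continuous on $L^2[0,1]$, so the supremum may be taken over all unit vectors.

Second, suppose that $S_n\ge0$ are random functions with $S_n(t)/t$ nondecreasing, and that $S_n(t)\to S(t)$ in probability for each $t$. Then $\inf_t(1+S_n(t))/t\to\inf_t(1+S(t))/t$ in probability. Indeed, by monotonicity these infima are approximated by minima over a fixed finite grid of values of $1/t$.

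\subsubsection{The range of universality}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Take $q_n=\sqrt{n\ell}$. We have $\tilde K\le\sqrt L\,\|a\|_2=O_P(q_n)$ and
\[
|R_n|\le\Bigl|\sum_ja_j\Bigr|+\sqrt{r_n}\,\|a\|_2=o_P(q_n),\qquad\sqrt{nL}\,|\bar a|=o_P(q_n).
\]
So we may ignore $R_n$, and replace $\tilde a$ by $a$ in $G_\ell$. For $\rho=\rho_\varphi$ with $\varphi$ smooth,
\[
\frac{N_\ell((a_j\rho(j/n))_j)}{q_n}=\inf_{t>0}\frac{1+S_n(t)}t,\qquad S_n(t)=\frac1\ell\sum_jh\Bigl(t\sqrt{\ell/n}\,|a_j\rho(j/n)|\Bigr).
\]
Since $h(x)\le x$, the variance of $S_n(t)$ is at most $t^2/\ell$, which tends to zero. With $u=|a_0|\sqrt{\ell/n}$,
\begin{equation}\label{eq:ES}
\E S_n(t)=\frac1n\sum_j\E\Bigl[a_0^2\,\frac{h(tu|\rho(j/n)|)}{u^2}\Bigr].
\end{equation}

Write $\|\rho\|$ for the norm in $L^2[0,1]$. If \eqref{eq:Lind} holds, then \eqref{eq:h} shows that \eqref{eq:ES} tends to $t^2\|\rho\|^2/4$. Thus $g(\varphi)=\|\rho_\varphi\|$. By \eqref{eq:kappa} and \eqref{eq:principle}, $\Lambda_n(\ell)/\sqrt{2n\ell}\to\kappa$. Theorem~\ref{thm:main} gives the asserted limits.

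Conversely, let $\ell=L$ and suppose that \eqref{eq:Lind} fails. Then for some $\eta>0$ we have $\E[a_0^2\mathbf 1_{\{u>\eta\}}]\ge\eta$ along a subsequence. The function $d(x)=x^2/4-h(\eta x)/\eta^2$ is positive and increasing for $x>0$. Since $h(x)/x^2$ is decreasing, \eqref{eq:ES} gives
\[
\E S_n(t)\le\frac{t^2\|\rho\|^2}4-\eta\int_0^1d(t|\rho(x)|)\,dx+o(1)
\]
along the subsequence. Take $t=2/\kappa_0$. Then
\[
\frac{G_L(\rho)}{q_n}\le\frac{\kappa_0}2+\frac{\|\rho\|^2}{2\kappa_0}-\frac{\eta\kappa_0}2\int_0^1d\Bigl(\frac{2|\rho(x)|}{\kappa_0}\Bigr)dx+o_P(1).
\]
If $\|\rho\|^2\le\kappa_0^2/2$, the main term is at most $3\kappa_0/4$. Otherwise $|\rho|\ge\kappa_0/2$ on a set of measure at least $\kappa_0^2/4$, and the main term is at most $\kappa_0-\eta\kappa_0^3d(1)/8$. In both cases it is at most $\kappa_0-\eta'$, where $\eta'>0$ does not depend on $\varphi$. Hence $\|T_n\|\le(2\kappa_0-\eta')\sqrt{nL}$ with high probability along the subsequence, and \eqref{eq:SV} fails.
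\end{proof}

\subsubsection{Sparse entries}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Part (a) is Theorem~\ref{thm:iff} applied to the entries $a_j/\sqrt p$.

In the remaining cases $\|a\|_1=O_P(np)$. Hence $\tilde K=O_P(np)$ and $\sqrt{nL}\,|\bar a|=o_P(np)$, and we may again replace $\tilde a$ by $a$.

(b) For continuous $\rho$, the weak law of large numbers and the bound $h(x)\le x$ give
\[
\frac1\ell\sum_j\delta_j\,h\bigl(t|\xi_j\rho(j/n)|\bigr)\longrightarrow c\int_0^1\E h\bigl(t|\xi\rho(x)|\bigr)\,dx
\]
in probability. So \eqref{eq:principle} with $q_n=\ell$ yields $\Lambda_n(\ell)/\ell\to F_\xi(c)$.

If $\E\xi=0$, then $\sum_ja_j=o_P(np)$. For every $B$, the sum of the $r_n$ largest moduli is at most $r_nB+\sum_j|a_j|\mathbf 1_{\{|a_j|>B\}}$. Since $r_n=o(np)$ and $\xi$ is integrable, this sum is also $o_P(np)$. Thus $R_n=o_P(\ell)$, and Theorem~\ref{thm:main}(ii) applies.

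(c) Choose $r_n$ in \eqref{eq:r} with $r_n/(np)\to\infty$. With high probability $a$ has at most $r_n$ nonzero coordinates. Then $R_n=0$, and Lemma~\ref{lem:N}(a),(c) give
\begin{equation}\label{eq:l1}
N_\ell\bigl((a_j\rho(j/n))_j\bigr)=(1+o(1))\sum_j|a_j\rho(j/n)| .
\end{equation}
After division by $np$, the right side tends in probability to $\E|\xi|\int_0^1|\rho|$. Finally, $2\int_0^1|\rho_\varphi|\le(\int_0^1|\varphi|)^2\le1$, with equality for $\varphi=\mathbf 1_{[0,1]}$. Now apply \eqref{eq:principle}.

(d) Again $R_n=0$ and \eqref{eq:l1} holds with high probability. The point process of the pairs $(j/n,\xi_j)$ with $\delta_j=1$ converges to $(U_i,\xi_i)_{i\le\Pi}$. Hence $\Lambda^-$ converges in distribution to
\[
2\max_{\varphi\in\mathcal S}\sum_{i\le\Pi}|\xi_i\,\rho_\varphi(U_i)| .
\]
Enlarging $\mathcal S$ preserves \eqref{eq:sandwich}. We may thus assume that, along a sequence $\eps\to0$, the sets $\mathcal S$ increase to a dense subset of the unit sphere. By \eqref{eq:sandwich}, $\Lambda_n(\ell)$ then converges in distribution to the corresponding supremum over all unit $\varphi$. Since $|\rho_\varphi|\le\rho_{|\varphi|}$ and $\langle(S_x+S_x^*)\varphi,\varphi\rangle=2\re\rho_\varphi(x)$, this supremum is the stated operator norm.
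\end{proof}

\appendix
\section{Supplementary Proof of Theorem~\ref{thm:main}}\label{app}

It remains to prove Proposition~\ref{prop:levels}. Implied constants may now depend on $\rho$. We write $\rho_j=\rho(j/n)$ and set
\[
m=\lceil L^{10}\rceil,\qquad H=\lceil L^3\rceil,\qquad\Delta=m^4/n .
\]

\subsection*{Conditioning on the largest entries}

Attach an independent uniform label to each entry and use the labels to break ties. Let $w=(w_1,\ldots,w_m)$ be the $m$ entries of largest modulus, in decreasing order of modulus, and let $j_1,\ldots,j_m$ be their positions. Condition on $w$ and its labels. Then $(j_1,\ldots,j_m)$ is a uniform tuple of distinct indices. Independently of it, the other entries are i.i.d.\ with a law supported in $[-\tau,\tau]$, where $\tau=|w_m|$. Let $\mu$ and $s^2$ be the mean and variance of this law, and put
\[
K_0=N_L(w)+\sqrt{nL(\mu^2+s^2)} .
\]
By Lemma~\ref{lem:N}(b), $\tau\lesssim N_L(w)/\sqrt{mL}$.

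We use the following fact twice. If a vector $Y$ has independent coordinates bounded by $\tau'$, and $\E\|Y\|_2^2=v$, then $\operatorname{Var}\|Y\|_2^2\le\tau'^2v$, and so
\begin{equation}\label{eq:l2}
\E\bigl(\|Y\|_2-\sqrt v\bigr)^2\le\tau'^2 .
\end{equation}
Apply this to the $n-m$ remaining entries. By Lemma~\ref{lem:N}(b), their Euclidean norm is at most $CK/\sqrt L$. Since also $N_L(w)\le K$, we conclude that $K_0\lesssim K$ with high probability. It is therefore enough to prove the proposition with $K_0$ in place of $K$.

If $K_0=0$, all entries vanish and there is nothing to prove. By homogeneity we may assume $K_0=1$. Then
\begin{equation}\label{eq:norm}
|w_i|\lesssim1,\qquad\sum_{r<i\le m}w_i^2\lesssim\frac1r,\qquad\tau\lesssim L^{-11/2},\qquad n(\mu^2+s^2)\le\frac1L .
\end{equation}
All estimates below are uniform in the conditioning.

Put $y_j=a_j-\mu$ at the remaining positions. At the positions $j_i$, let $y_{j_i}$ be fresh independent copies of these variables. Then $y_0,\ldots,y_{n-1}$ are i.i.d., centered, bounded by $2\tau$, and independent of the positions. By \eqref{eq:norm}, $\sum_i(|\mu|+|y_{j_i}|)=O_P(m/\sqrt n)$. Also $R_n=W+n\mu+o_P(1)$, where $W=\sum_{r<i\le m}w_i=O(m)$. Hence
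\begin{equation}\label{eq:b}
b_j=y_j+\sum_{i\le m}w_i\mathbf 1_{\{j=j_i\}}-\frac Wn+e_j,\qquad\|e\|_1=o_P(1).
\end{equation}

Let $n_0=\lfloor n/m^2\rfloor$. Up to an error $O(m^3/n)$ in total variation, we may regard the $j_i$ as independent and uniform on $\{0,\ldots,n-1\}$. With an error of the same order, we may instead write $j_i=z_i+u_i$, where $z_i$ is uniform on $\{0,n_0,\ldots,(m^2-1)n_0\}$, $u_i$ is uniform on $\{0,\ldots,n_0-1\}$, and all these variables are independent. Define
\[
c_i=w_i\rho_{z_i},\qquad\sigma^2=s^2\sum_j|\rho_j|^2,
\]
\[
Z(\theta)=\sum_{i\le m}c_ie^{\ii j_i\theta}+\sum_jy_j\rho_je^{\ii j\theta},\qquad D(\theta)=\frac1n\sum_j\rho_je^{\ii j\theta}.
\]
Since $\rho$ is Lipschitz, $\sum_i|c_i-w_i\rho_{j_i}|=O(1/m)$. Thus \eqref{eq:b} gives
\begin{equation}\label{eq:PZ}
\|P_\rho-Z+WD\|_\infty=o_P(1).
\end{equation}

Let $\psi$ be given by \eqref{eq:psi} for these $c$ and $\sigma$, and write $N_\ell^*=N_\ell(c;\sigma)$. Note that $N_\ell^*\le1$. We claim that
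\begin{equation}\label{eq:GN}
G_\ell(\rho)=N_\ell^*+o_P(1).
\end{equation}
By \eqref{eq:norm} and Lemma~\ref{lem:N}(b), the vectors $\tilde a-b$ and $(W/n)_j$ are constant with coordinates $O(m/n)$. Their $N_\ell$-norms therefore tend to zero. By \eqref{eq:b}, $G_\ell(\rho)$ equals, up to $o_P(1)$, the $N_\ell$-norm of the concatenation of $c$ with $Y=(y_j\rho_j)_{j\notin\{j_1,\ldots,j_m\}}$. Restricting the infima to $t\le L^2$ costs at most $1/L$. For such $t$,
\[
\sum_jh(t|Y_j|)=\bigl(1+O(L^4\tau^2)\bigr)\frac{t^2\|Y\|_2^2}4 .
\]
Finally, \eqref{eq:l2} gives $\|Y\|_2=\sigma+o_P(L^{-1/2})$. Lemma~\ref{lem:N}(a) now yields \eqref{eq:GN}.

\subsection*{Exponential moments}

Call $\theta$ \emph{regular} if $\dist(q\theta,2\pi\mathbb Z)\ge\Delta$ for all integers $1\le q\le H$. Call a pair $(\theta,\theta')$ \emph{regular} if $\dist(q\theta+q'\theta',2\pi\mathbb Z)\ge\Delta$ for all nonzero $(q,q')\in\mathbb Z^2$ with $|q|,|q'|\le H$. The irregular points and the irregular pairs both form sets of measure $O(H^2\Delta)=L^{O(1)}/n$.

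For a Lipschitz function $f$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_jf(j/n)e^{\ii jx}=O\bigl(1/\dist(x,2\pi\mathbb Z)\bigr).
\end{equation}
In particular, $WD(\theta)=O(m^{-3})$ at regular points. By \eqref{eq:PZ}, $P_\rho=Z+o_P(1)$ uniformly on the regular set.

Unless stated otherwise, we now also condition on $z_1,\ldots,z_m$. Then $c$, $\psi$ and $N_\ell^*$ are deterministic.

\begin{lemma}\label{lem:mgf}
Let $X(\theta)=\re(e^{\ii\omega}Z(\theta))$. Uniformly in $\omega\in\mathbb R$, in $t,t'\in[0,L^2]$ and in regular pairs $(\theta,\theta')$,
\[
\log\E\exp\bigl(tX(\theta)+t'X(\theta')\bigr)=\psi(t)+\psi(t')+o(1).
\]
If $t'=0$, it suffices that $\theta$ is regular.
\end{lemma}

\begin{proof}
The expectation factors over the variables $u_i$ and $y_j$. For the factor belonging to $u_i$, we use the expansion
\[
e^{x\cos\alpha}=\sum_{q\in\mathbb Z}I_{|q|}(x)e^{\ii q\alpha},\qquad0\le I_q(x)\le I_0(x)\min\Bigl(1,\frac{(x/2)^q}{q!}\Bigr)\quad(x\ge0,\ q\ge0).
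\]
Apply it with $x=t|c_i|$ and with $x=t'|c_i|$, and multiply the two series. Since $x=O(L^2)$, we have $\sum_{|q|>H}I_{|q|}(x)\le e^{-H}I_0(x)$ for large $n$. For nonzero $(q,q')$ with $|q|,|q'|\le H$,
\[
\bigl|\E e^{\ii(q\theta+q'\theta')u_i}\bigr|\le\frac\pi{n_0\Delta}=O(m^{-2}).
\]
So this factor equals $I_0(t|c_i|)\,I_0(t'|c_i|)\,(1+O(H^2/m^2))$. The product of the $m$ error factors is $1+O(H^2/m)=1+o(1)$.

The coefficient of $y_j$ in the exponent is
\[
g_j=\re\bigl(e^{\ii\omega}\rho_j(te^{\ii j\theta}+t'e^{\ii j\theta'})\bigr),\qquad|g_j|\le2L^2 .
\]
Since $L^2\tau\to0$, we have $\log\E e^{g_jy_j}=\frac12s^2g_j^2\,(1+O(L^2\tau))$. By \eqref{eq:norm}, the errors sum to $O(ns^2L^6\tau)=O(L^{-1/2})$. Expanding $g_j^2$ and applying \eqref{eq:abel} at $x=2\theta$, $2\theta'$ and $\theta\pm\theta'$, we obtain
\[
\frac{s^2}2\sum_jg_j^2=\frac{(t^2+t'^2)\sigma^2}4+O(s^2L^4/\Delta).
\]
The last error is $O(L^3/m^4)$.
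\end{proof}

Fix $\gamma\in(0,1/4)$. We prove \eqref{eq:P1}--\eqref{eq:P3} with $5\gamma$ in place of $\eta K$. Since $\gamma$ is arbitrary, this suffices.

\subsection*{The upper bounds}

Choose $t\le L^2$ with $(\ell+\psi(t))/t\le N_\ell^*+2/L$. For regular $\theta$, Lemma~\ref{lem:mgf} and Markov's inequality give
\[
\PP\bigl\{X(\theta)>(1+\gamma)(N_\ell^*+2/L)\bigr\}\le2e^{-(1+\gamma)\ell}.
\]
Using $\lceil L\rceil$ equally spaced values of $\omega$, we conclude that for large $n$
\begin{equation}\label{eq:chernoff}
\PP\{|Z(\theta)|>N_\ell^*+2\gamma\}\lesssim Le^{-(1+\gamma)\ell}.
\end{equation}

To prove \eqref{eq:P1}, take a grid of $n\lceil L\rceil$ equally spaced frequencies. By Bernstein's inequality for trigonometric polynomials, $\|P_\rho\|_\infty$ is at most $1+O(1/L)$ times the maximum of $|P_\rho|$ on the grid. The regular grid points are handled by \eqref{eq:chernoff} with $\ell=L$ and a union bound.

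The irregular set is a union of at most $H^2$ arcs of length at most $2\Delta$, so it contains $L^{O(1)}$ grid points. For these points we do not condition on the $z_i$, and we take the $j_i$ independent and uniform. By \eqref{eq:b}, uniformly in $\theta$,
\[
P_\rho(\theta)=\sum_{i\le r}w_i\rho_{j_i}e^{\ii j_i\theta}+\sum_{r<i\le m}w_i\bigl(\rho_{j_i}e^{\ii j_i\theta}-D(\theta)\bigr)+\sum_jy_j\rho_je^{\ii j\theta}+o_P(1).
\]
By Lemma~\ref{lem:N}(c), the first sum has modulus at most $N_L^*+o_P(1)$. The other two sums have independent centered terms. By \eqref{eq:norm} and Hoeffding's inequality, the second exceeds $\gamma$ in modulus with probability at most $4e^{-\gamma^2r/C}$. By \eqref{eq:norm} and Bernstein's tail inequality, the third does so with probability at most $4e^{-\gamma^2L/C}$. Since $r/\log L\to\infty$, a union bound over the irregular grid points applies. With \eqref{eq:GN}, we obtain $\|P_\rho\|_\infty\le G_L(\rho)+3\gamma$ with high probability. This proves \eqref{eq:P1}.

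We turn to \eqref{eq:P2}. If $\ell\ge(1-\gamma)L$, then $N_L^*\le N_\ell^*+\gamma$ by Lemma~\ref{lem:N}(a). The bound just proved then shows that the set in \eqref{eq:P2} is empty with high probability. If $\ell<(1-\gamma)L$, the irregular set has measure $o(e^{-\ell}/L)$. By \eqref{eq:chernoff}, the expected measure of the set of regular $\theta$ with $|Z(\theta)|>N_\ell^*+2\gamma$ is also $o(e^{-\ell}/L)$. Markov's inequality and \eqref{eq:GN} give \eqref{eq:P2}.

\subsection*{The lower bound}

Let $X=\re Z$. The function $I(t)=t\psi'(t)-\psi(t)$ is continuous and nondecreasing, and $I(0)=0$. Let $t_2$ be the largest $t\le L^2$ with $I(t)\le(1-\gamma)\ell$. We first check that
\begin{equation}\label{eq:t2}
t_2\ge\ell/8,\qquad\psi'(t_2)\ge(1-\gamma)N_\ell^*-1/L .
\end{equation}
Since $N_\ell^*\le1$, there is $t_*$ with $\ell+\psi(t_*)\le2t_*$. Then $t_*\ge\ell/2$, and convexity gives $\psi(t)\le2t$ for $t\le\ell/2$. Hence $I(\ell/8)\le\psi(\ell/4)\le\ell/2$, which proves the first inequality. For the second, if $I(t_2)=(1-\gamma)\ell$, then
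\[
\psi'(t_2)=\frac{(1-\gamma)\ell+\psi(t_2)}{t_2}\ge(1-\gamma)N_\ell^* .
\]
Otherwise $t_2=L^2$, and $\psi'(t_2)\ge\psi(t_2)/t_2\ge N_\ell^*-1/L$.

Put $t=(1-\gamma)t_2$ and $t_1=(1-2\gamma)t_2$, and define
\[
x_-=\psi'(t_1)-\frac{\sqrt L}{\gamma t_2},\qquad x_+=\psi'(t_2)+\frac{\sqrt L}{\gamma t_2}.
\]
Since $\psi'(t)/t$ is nonincreasing, $\psi'(t_1)\ge(1-2\gamma)\psi'(t_2)$. So \eqref{eq:t2} gives
\begin{equation}\label{eq:xminus}
x_-\ge N_\ell^*-3\gamma-o(1).
\end{equation}

Consider
\[
M(\theta)=e^{tX(\theta)-\psi(t)}\,\mathbf 1_{\{x_-\le X(\theta)\le x_+\}} .
\]
For regular $\theta$, Lemma~\ref{lem:mgf} and the convexity of $\psi$ give
\begin{align*}
\E\bigl[e^{tX(\theta)}\mathbf 1_{\{X(\theta)>x_+\}}\bigr]&\le e^{\psi(t_2)-(t_2-t)x_++o(1)}\le e^{\psi(t)-\sqrt L+o(1)},\\
\E\bigl[e^{tX(\theta)}\mathbf 1_{\{X(\theta)<x_-\}}\bigr]&\le e^{\psi(t_1)+(t-t_1)x_-+o(1)}\le e^{\psi(t)-\sqrt L+o(1)}.
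\end{align*}
Therefore $\E M(\theta)=1+o(1)$. Convexity also gives $tx_+-\psi(t)\le I(t_2)+\sqrt L/\gamma$. Hence, for large $n$,
\[
M(\theta)\le B:=e^{(1-\gamma/2)\ell}\le n^{1-\gamma/2}.
\]

Let $\overline M$ be the integral of $M$ over the regular set with respect to $\mes$. Then $\E\overline M=1+o(1)$. For a regular pair, Lemma~\ref{lem:mgf} gives $\E M(\theta)M(\theta')\le1+o(1)$. For any other pair of regular points this expectation is at most $2B$, and such pairs have measure $L^{O(1)}/n$. Thus $\E\overline M^2\le1+o(1)$. By Chebyshev's inequality, $\overline M\ge1/2$ with high probability. On this event, for large $n$,
\[
\mes\{\theta\text{ regular}:\ X(\theta)\ge x_-\}\ge\frac1{2B}\ge L^2e^{-\ell}.
\]
Together with \eqref{eq:PZ}, \eqref{eq:GN} and \eqref{eq:xminus}, this gives \eqref{eq:P3}. The proof of Proposition~\ref{prop:levels} is complete.\qed

\end{document}
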